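\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\let\defn\textbf
\newcommand*\V{\mathcal V}
\newcommand*\Comgr{\mathrm{Comgr}}
\newcommand*\rel[1]{\mathrel{#1}}

\begin{document}

\title{On Mal'cev's condition and the Pettis--Johnstone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the varieties whose localic algebras, or Polish algebras, obey Pettis's theorem.
The criterion is a system of identities, and it implies the closed subalgebra theorem, automatic continuity of Borel homomorphisms, and the open mapping theorem.
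We then show that for the variety generated by a finite algebra, Pettis's theorem, automatic continuity, and the open mapping theorem are each equivalent to the existence of a Mal'cev term.
\end{abstract}

\section{Introduction}

By Pettis's theorem \cite{Pet}, every element of a Polish group is a product of two elements of any prescribed comeager set.
Three basic facts follow: Polish subgroups are closed, Borel homomorphisms are continuous, and continuous surjective homomorphisms are open.
All of this has a point-free counterpart.
Localic subgroups are closed, by a theorem of Isbell--K\v{r}\'i\v{z}--Pultr--Rosick\'y \cite{IKPR}.
Chen \cite{Cpettis} recognized a localic form of Pettis's theorem in Johnstone's proof \cite{Jgpd} of that result, and deduced the other two facts for localic groups from this ``Pettis--Johnstone theorem''.

The four statements make sense for any variety of algebras, if Pettis's theorem is read as saying that comeager sets generate.
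So one may ask what it is about groups that makes them true.
The usual proofs rely on unique division, which is also available in herds, and Johnstone \cite{Jherd} extended the closed subgroup theorem to these.
Sufficient conditions for automatic continuity in particular semigroups, clones, and other structures have been given in \cite{EJMMMP}, \cite{Ell}.
The obvious candidate for a general answer is Mal'cev's condition, that there be a term $p$ with
\[
p(x,y,y)=x=p(y,y,x).
\]
By results of Mal'cev \cite{Mal} and Taylor \cite{Tay}, this is exactly what makes quotient maps of topological algebras open (see also \cite{JP}, \cite{SS}).
But it is not enough in general: the median of $x$, $z$, and $x-y+z$ is a continuous Mal'cev operation on $[0,1]$, for which $(0,1)$ is a dense open subalgebra.
(We claim no novelty for examples of this kind.)
To our knowledge, the varieties obeying any one of the four statements have not been characterized before.

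We answer the question for Pettis's theorem in all varieties, and for automatic continuity and the open mapping theorem in all finitely generated ones.
Our main result is that \emph{for the variety generated by a finite algebra, these three theorems are equivalent to each other and to Mal'cev's condition}, both for localic and for Polish algebras.
In such a variety, then, no associativity or division is needed, and the open mapping theorem forces the other three theorems to hold.

The background we need is collected in Section~\ref{sec:prelim}.
In Section~\ref{sec:pettis}, we characterize Pettis's theorem by identities, and show that it always yields a Mal'cev term.
Section~\ref{sec:homom} derives the other three theorems from it.
Section~\ref{sec:fg} contains the main result (Theorem~\ref{thm:main}), and shows that finite generation cannot be dropped: a variety of Heyting algebras obeys Pettis's theorem iff it is finitely generated.
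In Section~\ref{sec:closed}, we show that the closed subalgebra theorem for Polish algebras is strictly weaker than the other three in finitely generated varieties.
For it we obtain necessary conditions and sufficient conditions, but not a characterization.

\section{Preliminaries}
\label{sec:prelim}

Our conventions for locales are those of \cite[\S2]{Cpettis}, and our logic is classical.
Thus product projections are open maps, and a product of two nonempty locales is nonempty.
We use Isbell's Baire category theorem \cite[C1.2.6]{Jeleph}: any intersection of dense sublocales is dense.
The smallest dense sublocale of $X$ is denoted $\Comgr(X)$.

The \defn{joint image} of a family of maps $f_n:X_n\to Y$ is the smallest sublocale of $Y$ through which they all factor.
An open $M\subseteq Y$ meets the joint image iff $f_n^*(M)\ne\emptyset$ for some $n$.

\begin{lemma}
\label{lem:epi}
A locale map $X\to Y$ is a pullback-stable epimorphism iff $Y'\times_YX\ne\emptyset$ for every map $Y'\to Y$ with $Y'\ne\emptyset$.
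\end{lemma}
\begin{proof}
An epimorphism onto a nonempty locale has nonempty domain.
Conversely, if a pullback $Y'\times_YX\to Y'$ is not epic, then its image is a proper sublocale, and so misses a nonempty locally closed $Y''\subseteq Y'$.
Then $Y''\times_YX=\emptyset$.
\end{proof}

\subsection{Localic algebras}

Throughout, $\V$ is a variety of algebras with finitary operations; see \cite{BS} for background.
We identify terms which are equal in $\V$, i.e., we regard them as elements of the free algebras $F(x,y,\dots)$.
We call $\V$ \defn{countable} (resp., \defn{locally finite}) if its finitely generated free algebras are countable (resp., finite), and \defn{finitely generated} if it is generated by one finite algebra.
Finitely generated varieties are locally finite.

A \defn{localic $\V$-algebra} is a model of the identities of $\V$ in the category of locales.
A sublocale $S$ of such an algebra $X$ \defn{generates} it if for every map $Y\to X$ with $Y\ne\emptyset$, there is a term $s$, of some arity $k\ge1$, such that $s:S^k\to X$ has nonempty pullback to $Y$.

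A Mal'cev term makes congruences permute, so that $\beta\vee\delta=\beta\circ\delta$.
It also makes available the commutator of \cite{FM}, from which we need only the following standard facts.

\begin{lemma}
\label{lem:comm}
Let $\V$ have a Mal'cev term $p$, and let $A\in\V$ be subdirectly irreducible, with least nontrivial congruence $\mu$.
\begin{enumerate}[label=(\alph*)]
\item If $[\mu,\mu]=0$, then each $\mu$-class carries an abelian group structure with $p(a,b,c)=a-b+c$.
Moreover, whenever $u\rel\mu v$, the map $y\mapsto p(v,u,y)$ acts on each $\mu$-class as a translation.
\item If $[\mu,\mu]=\mu$, then the kernel $\eta$ of any surjection $F\to A$ in $\V$ is meet-prime: $\beta\wedge\delta\le\eta$ implies $\beta\le\eta$ or $\delta\le\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \cite[5.7, 5.8]{FM}, the classes are groups as stated, and $p$ commutes with all term operations on triples of $\mu$-related elements.
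So for $y\rel\mu y'$,
\[
p(v,u,y)=p\bigl(p(v,u,y'),p(u,u,y'),p(u,u,y)\bigr)=p(v,u,y')-y'+y.
\]
(b) Let $\eta^+$ be the preimage of $\mu$.
If $\beta,\delta\not\le\eta$, then $\eta^+\le[\beta\vee\eta,\delta\vee\eta]\vee\eta=[\beta,\delta]\vee\eta\le(\beta\wedge\delta)\vee\eta$.
\end{proof}

\subsection{Descriptive set theory}

The \defn{$\infty$-Borel sets} of a locale form the complete Boolean algebra freely generated by its frame, and an \defn{$\infty$-Borel map} is given by a complete homomorphism between such algebras.
We use the following facts from \cite{Cborloc}, in the form recalled in \cite[\S\S2, 4]{Cpettis}.
\begin{itemize}
\item Finite products of locales are also products for $\infty$-Borel maps.
\item Every $\infty$-Borel set in $X$ has open trace on $\Comgr(X)$. So every $\infty$-Borel map on $X$ is continuous on $\Comgr(X)$.
\item (Wilson) A continuous $f$ is a pullback-stable epimorphism iff $f^*$ is injective on $\infty$-Borel sets. A continuous $f$ is open iff the $\infty$-Borel image of each open set exists and is open.
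\item (Lusin--Suslin, LaGrange) A monomorphism which is a pullback-stable epimorphism has an $\infty$-Borel inverse.
\end{itemize}
For Polish spaces, finite products, closed subspaces, and countable intersections of open sets agree with their localic versions, and the Borel sets form a $\sigma$-subalgebra of the $\infty$-Borel sets.
In particular, a \defn{Polish $\V$-algebra}, i.e., a topological $\V$-algebra whose topology is Polish, is a localic $\V$-algebra.

\section{Pettis's theorem}
\label{sec:pettis}

The proof of Pettis's theorem for groups parametrizes the solutions of $y_1y_2=x$ in two ways, as $(z,z^{-1}x)$ and as $(xz^{-1},z)$.
The first shows that $y_1$ can be perturbed into any dense set, and the second does the same for $y_2$.
It is not essential that these parametrizations describe the same solutions.
We only need to be able to pass from each to a more general one.

\begin{definition}
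A \defn{Pettis sequence} for a term $s(y_1,\dots,y_k)$, $k\ge1$, is a sequence of $k$-tuples of terms $\bar y^n(x,\bar z^n)$, $n\in\mathbb N$, where each $\bar z^n$ is a finite list of variables called \defn{parameters}, such that in $\V$:
\begin{enumerate}[label=(P\arabic*)]
\item $s(\bar y^n(x,\bar z^n))=x$;
\item $\bar y^n(x,\bar z^n)=\bar y^{n+1}(x,\bar\tau^n(x,\bar z^n))$ for some tuple of terms $\bar\tau^n$;
\item for each $i\le k$, there are infinitely many $n$ such that $y^n_i$ is one of the parameters.
\end{enumerate}
\end{definition}

For groups, and likewise for quasigroups, we get a Pettis sequence by alternating between the two parametrizations.
The following then specializes to the Pettis--Johnstone theorem of \cite[\S3]{Cpettis}, with $Z=X^2$ and $(U\times V)^\sharp=U\cdot V$.
Its proof extends the fiberwise density argument of \cite{Jgpd}.

\begin{theorem}
\label{thm:pettis}
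Suppose that $s$ has a Pettis sequence, and let $X$ be a localic $\V$-algebra.
Then there is a sublocale $Z\subseteq X^k$ such that for every dense sublocale $S\subseteq X$,
\[
s:Z\cap S^k\longrightarrow X
\]
is an open surjection.
More precisely, for each open $N\subseteq X^k$ there is an open $N^\sharp\subseteq X$ such that $s$ restricts to a pullback-stable epimorphism $Z\cap S^k\cap N\to N^\sharp$; and $(X^k)^\sharp=X$.
\end{theorem}
\begin{proof}
Let $\varphi_n:X\times X^{\bar z^n}\to X^k$ interpret $\bar y^n$.
By (P1), $s\circ\varphi_n$ is the first projection $\pi$, which is open and split epic.
Let $Z$ be the joint image of the $\varphi_n$, and put
\[
N^\sharp:=\bigcup_n\pi(\varphi_n^*(N)).
\]
Clearly $(X^k)^\sharp=X$.
Each $\varphi_n$ factors through the sublocale $(X^k\setminus N)\cup s^*(N^\sharp)$.
So $Z$ lies in this sublocale, i.e., $s$ maps $Z\cap N$ into $N^\sharp$.

By Lemma~\ref{lem:epi}, it remains to take $\xi:Y\to N^\sharp$ with $Y\ne\emptyset$, and to show that $Z\cap S^k\cap N$ has nonempty pullback to $Y$.
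Consider the maps
\[
\psi_n:Y\times X^{\bar z^n}\longrightarrow Y\times X^k,\qquad (y,\bar z)\longmapsto(y,\varphi_n(\xi(y),\bar z)).
\]
Their joint image $Z_Y$ is contained in $Y\times_XZ$.
Since images under $\pi$ are pullback-stable, $Y=\xi^*(N^\sharp)$ is the union of the projections of the sets $\psi_n^*(Y\times N)$.
One of these is thus nonempty, and so $Y\times N$ meets $Z_Y$.

Let $\pi_i:Y\times X^k\to X$ be the $i$th coordinate.
We claim that $Z_Y\cap\pi_i^*(S)$ is dense in $Z_Y$.
Let $M$ be an open set meeting $Z_Y$, so that $\psi_n^*(M)\ne\emptyset$ for some $n$.
By (P2), the same holds for all larger $n$.
By (P3), we may therefore assume that $y_i^n$ is a parameter $z$.
Now $\psi_n^*(M)$ contains a nonempty open rectangle $M'\times U$, where $U\subseteq X$ is in the coordinate $z$, and $M'$ is in the other coordinates.
The locale $M'\times(U\cap S)$ is nonempty, and $\psi_n$ maps it into $M\cap Z_Y\cap\pi_i^*(S)$.
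This proves the claim.

By Isbell's theorem, $Z_Y\cap(Y\times S^k)$ is dense in $Z_Y$.
Hence it meets $Y\times N$.
\end{proof}

Conversely, no other mechanism can produce Pettis's theorem:

\begin{theorem}
\label{thm:char}
The following are equivalent for a variety $\V$:
\begin{enumerate}[label=(\roman*)]
\item some term has a Pettis sequence;
\item there is a term $s$ such that $s:S^k\to X$ is a pullback-stable epimorphism, for every localic $\V$-algebra $X$ and dense sublocale $S\subseteq X$;
\item every localic $\V$-algebra is generated by each of its dense sublocales.
\end{enumerate}
If $\V$ is countable, they are also equivalent to:
\begin{enumerate}[label=(\roman*),resume]
\item every Polish $\V$-algebra is generated by each of its comeager subsets.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) implies (ii) by Theorem~\ref{thm:pettis}, and (ii) implies (iii) by Lemma~\ref{lem:epi}.
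Also (ii) implies (iv): if $X$ is Polish and $S$ is dense $G_\delta$, then each fiber of $s:S^k\to X$ is a nonempty closed sublocale of a Polish space, hence has a point.

Assume (iii), or assume (iv) with $\V$ countable.
Let $G_0:=F(x)$, and let $G_{n+1}$ be obtained from $G_n$ by freely adjoining a generator $z_{n,a}$ for each $a\in G_n$.
Let $\rho_n:G_{n+1}\to G_n$ be the retraction with $z_{n,a}\mapsto a$.
The inverse limit $X$ of the discrete algebras $G_n$ is a localic $\V$-algebra, and is Polish if $\V$ is countable.
It has a basis of nonempty cylinders $[a]$, for $a\in G_n$; and the constant sequence $x$ is a point of it.
Since $[z_{n,a}]\subseteq[a]$, the open sets
\[
U_m:=\bigcup\{[z_{n,a}]\mid n\ge m,\ a\in G_n\}
\]
are dense.
So $S:=\bigcap_mU_m$ generates $X$, and there is a term $s$ such that the fiber $T$ of $s:S^k\to X$ over $x$ is nonempty.

Call $\bar a\in G_m^k$ \emph{positive} if its cylinder in $X^k$ meets $T$.
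Then $s(\bar a)=x$; and some tuple in $G_0^k$ is positive.
Given positive $\bar a\in G_m^k$ and $i\le k$, the $i$th projection maps $T$ into $U_m$.
So there are $n\ge m$ and a positive $\bar b\in G_{n+1}^k$ whose cylinder is contained in that of $\bar a$, such that $b_i$ is a new generator of $G_{n+1}$.
Then $\bar a=\rho_m\cdots\rho_n(\bar b)$ is obtained from $\bar b$ by a substitution fixing $x$.
Repeating this while cycling through $i=1,\dots,k$ gives a Pettis sequence.
(Variables which occur in a substitution but not in its result may be replaced by $x$.)
\end{proof}

When these conditions hold, we say that \defn{$\V$ obeys Pettis's theorem}.

\begin{proposition}
\label{prop:malcev}
If $\V$ obeys Pettis's theorem, then it has a Mal'cev term.
\end{proposition}
\begin{proof}
Take a Pettis sequence for $s$.
For each $i$, choose $n_i$ such that $y_i^{n_i}$ is a parameter $w_i$.
Choose $n$ above all the $n_i$, and write $\bar y:=\bar y^n$.
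Compose the substitutions in (P2) from level $n$ down to level $0$, and then substitute $x$ for the parameters $\bar z^0$.
This assigns a tuple of unary terms $\bar\zeta(x)$ to $\bar z^n$.

Along the way, at level $n_i$, the parameter $w_i$ is assigned the value $y_i(x,\bar\zeta(x))$.
Let $\bar\zeta_i(x,w)$ be the tuple assigned to $\bar z^n$ if we give $w_i$ the value $w$ instead, keeping the values of the other parameters at level $n_i$.
Then
\[
y_i(x,\bar\zeta_i(x,w))=w,\qquad \bar\zeta_i\bigl(x,y_i(x,\bar\zeta(x))\bigr)=\bar\zeta(x).
\]
Now put
\[
p(a,b,c):=s(t_1,\dots,t_k),\qquad\text{where}\quad t_i:=y_i\bigl(a,\bar\zeta_i(b,y_i(c,\bar\zeta(b)))\bigr).
\]
If $a=b$, then $t_i=y_i(c,\bar\zeta(b))$ by the first identity, so $p=c$ by (P1).
If $b=c$, then $t_i=y_i(a,\bar\zeta(b))$ by the second, so $p=a$.
\end{proof}

\section{Consequences for homomorphisms}
\label{sec:homom}

In this section, $\V$ obeys Pettis's theorem, and $s$ is a $k$-ary term with a Pettis sequence.

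\begin{corollary}[closed subalgebra theorem]
\label{cor:closed}
Localic subalgebras of localic $\V$-algebras are closed, as are Polish subalgebras of Polish $\V$-algebras.
\end{corollary}
\begin{proof}
Closure commutes with finite products, so the closure $\overline H$ of a subalgebra $H$ is a subalgebra.
In the localic case, $s:H^k\to\overline H$ is epic and factors through $H$, so $H=\overline H$.
In the Polish case, $H$ is dense $G_\delta$ in $\overline H$, and so generates it.
\end{proof}

The group-theoretic proofs of the next two theorems translate neighborhoods of the identity.
In place of this, we use that the topology of $X$ can be read off from $S^k$.

\begin{lemma}
\label{lem:quot}
Let $X$ be a localic $\V$-algebra, $S\subseteq X$ be a dense sublocale, and $E\subseteq X$ be $\infty$-Borel.
If $s^*(E)$ has open trace on $S^k$, then $E$ is open.
The same holds if $X$ is Polish, $S$ is dense $G_\delta$, and $E$ is an arbitrary subset.
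\end{lemma}
\begin{proof}
Let the trace be $N\cap S^k$, with $N\subseteq X^k$ open.
We show that $E=N^\sharp$.
In the localic case, let $q:Z\cap S^k\to X$ be the open surjection of Theorem~\ref{thm:pettis}.
Since $q^*$ is injective on $\infty$-Borel sets, $E$ is the $\infty$-Borel image of $q^*(E)=Z\cap S^k\cap N$, which is $N^\sharp$.

In the Polish case, let $x\in X$.
By Theorem~\ref{thm:pettis}, the fiber of $s$ over $x$ meets $S^k\cap N$ if $x\in N^\sharp$, and meets $S^k\setminus N$ otherwise.
These intersections are Polish, so they have points.
Thus $x\in E$ in the first case, and $x\notin E$ in the second.
\end{proof}

\begin{theorem}[automatic continuity]
\label{thm:cts}
Every $\infty$-Borel homomorphism between localic $\V$-algebras is continuous.
So is every Baire-measurable homomorphism between Polish $\V$-algebras.
\end{theorem}
\begin{proof}
Such an $f:X\to Y$ is continuous on a set $S$, which is $\Comgr(X)$ in the first case, and a dense $G_\delta$ in the second \cite[8.38]{Kec}.
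So $f\circ s=s\circ f^k$ is continuous on $S^k$.
Apply Lemma~\ref{lem:quot} to the preimages under $f$ of open sets.
\end{proof}

\begin{theorem}[open mapping theorem]
\label{thm:open}
A continuous homomorphism $f:X\to Y$ of localic $\V$-algebras which is a pullback-stable epimorphism of locales is open.
So is a continuous surjective homomorphism of Polish $\V$-algebras.
\end{theorem}
\begin{proof}
Let $p$ be a Mal'cev term (Proposition~\ref{prop:malcev}), and let $R\subseteq X^2$ be the kernel pair of $f$.
We first repeat Mal'cev's argument that the projections $R\to X$ are open.
The map
\[
R\times X\longrightarrow R,\qquad ((u,x),x')\longmapsto(p(u,x,x'),x')
\]
has the section $(u,x)\mapsto((u,x),x)$.
Its composite with $\pi_2:R\to X$ is a product projection, hence open.
So $\pi_2$ is open, and by symmetry so is $\pi_1$.

In the localic case, we can now follow \cite[\S4]{Cpettis}.
By \cite[C5.1.4, C5.1.9]{Jeleph}, the coequalizer $q:X\to Q$ of $R$ is an open surjection with kernel pair $R$, and $f=g\circ q$ with $g$ monic.
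Each $q^n$ is an open surjection, hence the coequalizer of its kernel pair $R^n$.
So the operations descend to $Q$, making $g$ a homomorphism of localic $\V$-algebras.
As $g$ is a monic pullback-stable epimorphism, it has an $\infty$-Borel inverse, which is continuous by Theorem~\ref{thm:cts}.
Thus $f$ is open.

In the Polish case, $f$ has a Baire-measurable section $\sigma$, by the Jankov--von Neumann theorem \cite[18.1]{Kec}.
Let $\sigma$ be continuous on the dense $G_\delta$ set $S\subseteq Y$.
For open $U\subseteq X$, the set $\hat U:=f^{-1}(f(U))$ is open, by the first paragraph.
For $\bar y\in S^k$, we have $s(\bar y)\in f(U)$ iff $s(\sigma(y_1),\dots,\sigma(y_k))\in\hat U$, which is an open condition on $\bar y$.
So $f(U)$ is open by Lemma~\ref{lem:quot}.
\end{proof}

\section{Finitely generated varieties}
\label{sec:fg}

\begin{theorem}
\label{thm:main}
Let $\V$ be generated by a finite algebra $B$.
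The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $B$ has a Mal'cev term;
\item $\V$ obeys Pettis's theorem;
\item every $\infty$-Borel homomorphism of localic $\V$-algebras is continuous;
\item every Borel homomorphism of Polish $\V$-algebras is continuous;
\item every continuous homomorphism of localic $\V$-algebras which is a pullback-stable epimorphism of locales is open;
\item every continuous surjective homomorphism of Polish $\V$-algebras is open.
\end{enumerate}
When they hold, all localic subalgebras and all Polish subalgebras in $\V$ are closed.
\end{theorem}

By Section~\ref{sec:homom}, (ii) implies (iii)--(vi) and the last sentence.
It remains to construct a Pettis sequence from (i), and to refute (iii)--(vi) when (i) fails.

\subsection{Constructing a Pettis sequence}

Let $p$ be a Mal'cev term.
We will solve $s(\bar y)=x$ modulo successively smaller congruences.
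At each stage, the error has to be corrected in many finite quotients at once.
In a given quotient, this can be done through $p$ by varying unknowns whose values are close to that of $x$.
The difficulty is that the unknowns must remain free to move far from $x$.
We resolve it by a pigeonhole argument, which arranges that in every small quotient, \emph{some} unknown equals $x$.

Let $F_n:=F(x,z_1,\dots,z_n)$, a finite algebra.
A \defn{retraction} will mean a homomorphism $\rho:F_{n+1}\to F_n$ fixing $F_n$ pointwise.
List the subdirectly irreducible quotients of subalgebras of $B$ as $A_1,\dots,A_r$, in order of nondecreasing size.
On each $F_n$, let
\[
\alpha_j:=\bigcap\{\ker h\mid h:F_n\to A_l,\ l\le j\}.
\]
Then $\alpha_0$ is the total relation, $\alpha_r$ is equality, and all homomorphisms between the $F_n$ preserve each $\alpha_j$.

When $j\ge1$ is understood, we write $\alpha:=\alpha_{j-1}$ and $\alpha':=\alpha_j$, and we let $\mu$ be the least nontrivial congruence of $A_j$.
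Let $\Gamma$ be the set of kernels of surjections onto $A_j$ from the free algebra at hand.
For $\eta\in\Gamma$, let $\eta^+$ be its unique cover, i.e., the preimage of $\mu$.
The proper subalgebras of $A_j$, and the quotient $A_j/\mu$, are subdirect products of algebras among $A_1,\dots,A_{j-1}$.
Therefore
\begin{equation}
\label{eq:layer}
\alpha'=\alpha\wedge\bigwedge\Gamma,\qquad\text{and}\qquad\alpha\le\eta^+\ \text{ for all }\eta\in\Gamma.
\end{equation}

For tuples $\bar u,\bar v$ of length $N$, define the term
\[
P(a;\bar u,\bar v):=a_N,\qquad\text{where}\quad a_0:=a,\quad a_l:=p(v_l,u_l,a_{l-1}).
\]
If $u_l\rel\alpha v_l$ for all $l$, then every $a_l$ is $\alpha$-related to $a$.

\begin{lemma}
\label{lem:correct}
Let $\rho:F_{n+1}\to F_n$ be a retraction, and let $\gamma:=\alpha\wedge\ker\rho$.
Let $a,b,u_l,v_l\in F_{n+1}$ satisfy
\[
a\rel\alpha b,\qquad u_l\rel\alpha v_l\ \ (1\le l\le N),\qquad \rho(P(a;\bar u,\bar v))\rel{\alpha'}\rho(b).
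\]
Let $J\subseteq\{1,\dots,N\}$ be such that for each $\eta\in\Gamma$, some $l\in J$ has $u_l\rel{\eta^+}b$.
Then we can replace the $u_l$ and $v_l$ by $\gamma$-related elements so that $P(a;\bar u,\bar v)\rel{\alpha'}b$.
Moreover, any one prescribed $u_l$ or $v_l$ with $l\notin J$ can be left unchanged.
\end{lemma}
\begin{proof}
Write $c$ for the current value of $P(a;\bar u,\bar v)$.
The element $p(b,\rho(b),\rho(c))$ is $\alpha'$-related to $b$, and has the same image under $\rho$ as $c$.
Replacing $b$ by it, we may assume that $c\rel\gamma b$.
All of the permitted changes preserve this relation.
So by \eqref{eq:layer}, it suffices to achieve $c\rel\eta b$ for every $\eta\in\Gamma$.

Suppose first that $[\mu,\mu]=0$.
For each $l\in J$ in turn, replace $v_l$ by $p(b,c,v_l)$, which is $\gamma$-related to it, and then recompute $c$.
Consider the effect of this step modulo some $\eta\in\Gamma$.
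If already $c\rel\eta b$, nothing changes.
If $u_l\rel{\eta^+}b$, then $u_l,v_l,a_{l-1},b,c$ lie in one $\mu$-class.
By Lemma~\ref{lem:comm}(a), the step adds $b-c$ to $v_l$, hence to $a_l$, hence to each of $a_{l+1},\dots,a_N$.
So after this step, $c\rel\eta b$.
By the hypothesis on $J$, we end with $c\rel\eta b$ for all $\eta$.

Suppose now that $[\mu,\mu]=\mu$.
If $\gamma\le\eta$, then $c\rel\eta b$ is automatic.
So consider $\eta\in\Gamma$ with $\gamma\not\le\eta$.
Distinct members of $\Gamma$ have the same finite index, and so are incomparable.
By Lemma~\ref{lem:comm}(b), it follows that
\[
\gamma_\eta:=\gamma\wedge\bigwedge(\Gamma\setminus\{\eta\})\not\le\eta.
\]
Since $\gamma_\eta\le\eta^+$, we get $\gamma_\eta\circ\eta=\eta^+$.
Thus by moving an element within its $\gamma$-class, we can give it any value modulo $\eta$ in its $\eta^+$-class, without affecting it modulo the other members of $\Gamma$.

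Choose $l\in J$ with $u_l\rel{\eta^+}b$, so that $u_l,v_l,a,b$ are all $\eta^+$-related.
Arrange in this way that $u_l\rel\eta a$ and $v_l\rel\eta b$.
For each $m\ne l$, arrange that $u_m\rel\eta v_m$, by moving one of the two which is not the prescribed element.
Then modulo $\eta$, we have $a_0=\dots=a_{l-1}=a$ and $a_l=\dots=a_N=b$.
Do this for each such $\eta$.
\end{proof}

A \defn{family} $\Sigma$ of arity $k$ consists of a set $\Sigma(F_n)\subseteq F_n^k$ containing $(x,\dots,x)$, for each $n$.
We call it \defn{$j$-liftable} if, given a retraction $\rho:F_{n+1}\to F_n$, a tuple $\bar y\in\Sigma(F_n)$, an index $i$, and $w\in F_{n+1}$ with $\rho(w)=y_i$, there is $\bar y'\in\Sigma(F_{n+1})$ with
\[
\rho(\bar y')=\bar y\qquad\text{and}\qquad y_i'\rel{\alpha_j}w.
\]
Taking $w=y_i$ shows that every $\bar y$ then has some lift.

We will twice use the following way of moving elements.
If $t\rel\alpha u$ in $F_n$, then
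\begin{equation}
\label{eq:move}
\begin{aligned}
\rho(t')=t\quad&\Longrightarrow\quad\rho(p(t',t,u))=u\ \text{ and }\ p(t',t,u)\rel\alpha t',\\
\rho(w)=u\quad&\Longrightarrow\quad\rho(p(w,u,t))=t\ \text{ and }\ p(w,u,t)\rel\alpha w.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:cover}
For each $j\le r$, there is a $j$-liftable family $C_j$ with the following property: for each $\bar t\in C_j(F_n)$ and each congruence $\eta$ of $F_n$ with at most $|B|$ classes, some $t_l\rel\eta x$.
\end{lemma}
\begin{proof}
Let $C_0$ consist of the $1$-tuple $(x)$.
For $j\ge1$, let $C_j(F_n)$ consist of all tuples
\[
\bigl(p(g_{lm},g_{lm'},t_l)\bigr)_{l;\ 0\le m<m'\le|B|},\qquad\text{where $\bar t\in C_{j-1}(F_n)$ and $g_{lm}\rel\alpha t_l$ for all $l,m$.}
\]
Given $\eta$, some $t_l\rel\eta x$, and by pigeonhole, some $m<m'$ have $g_{lm}\rel\eta g_{lm'}$.
The corresponding entry is $\eta$-related to $x$.

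For liftability, let $\rho(w)=p(g_{lm},g_{lm'},t_l)$; this entry is $\alpha$-related to $t_l$.
By the second line of \eqref{eq:move} and the induction hypothesis, $\bar t$ lifts to $\bar t'\in C_{j-1}(F_{n+1})$ with $t_l'\rel\alpha w$.
By the first line, all the $g$'s lift to elements $g'$ which are $\alpha$-related to the corresponding entries of $\bar t'$.
Apply Lemma~\ref{lem:correct} with
\[
N=1,\quad J=\{1\},\quad a=t_l',\quad v_1=g'_{lm},\quad u_1=g'_{lm'},\quad b=w.
\]
Its hypothesis on $J$ holds because $u_1\rel\alpha b$.
It changes $g'_{lm}$ and $g'_{lm'}$, keeping their $\alpha$-classes and their images under $\rho$, so that $p(g'_{lm},g'_{lm'},t'_l)\rel{\alpha'}w$.
The resulting tuple in $C_j(F_{n+1})$ is the required lift.
\end{proof}

\begin{lemma}
\label{lem:decode}
For each $j\le r$, there are a term $s_j$, built from $p$, and a $j$-liftable family $\Sigma_j$ such that:
\begin{enumerate}[label=(\alph*)]
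\item $s_j(\bar y)\rel{\alpha_j}x$ for all $\bar y\in\Sigma_j(F_n)$;
\item $\Sigma_j(F_n)$ is closed under replacing entries by $\alpha_j$-related ones.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that by (b), the lifts in $\Sigma_j$ can be chosen with $y_i'=w$ exactly.

Let $s_0(y):=y$ and $\Sigma_0(F_n):=F_n$.
For $j\ge1$, let $N$ be twice the arity of $C_{j-1}$, and put
\[
s_j(\bar y,\bar u,\bar v):=P(s_{j-1}(\bar y);\bar u,\bar v).
\]
Let $\Sigma_j(F_n)$ consist of the tuples $(\bar y,\bar u,\bar v)$ such that:
\begin{itemize}
\item $\bar y\in\Sigma_{j-1}(F_n)$;
\item there is $\bar t\in F_n^N$, both halves of which are in $C_{j-1}(F_n)$, with $u_l\rel\alpha t_l\rel\alpha v_l$ for all $l$;
\item $s_j(\bar y,\bar u,\bar v)\rel{\alpha'}x$.
\end{itemize}
This contains the constant tuple $x$, since $p$ is idempotent, and it satisfies (a) and (b).

Let $\rho(w)$ be a given entry of $(\bar y,\bar u,\bar v)\in\Sigma_j(F_n)$.
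We first find a lift $(\bar y',\bar u',\bar v')$ which has $w$ in that place and satisfies the first two conditions.
If the entry is $y_i$, lift $\bar y$ in $\Sigma_{j-1}$ with $y_i'=w$, lift both halves of $\bar t$ in $C_{j-1}$ arbitrarily, and lift $\bar u,\bar v$ by \eqref{eq:move}.
If the entry is $u_l$ or $v_l$, lift $\bar y$ in $\Sigma_{j-1}$ arbitrarily.
By \eqref{eq:move}, we can lift both halves of $\bar t$ in $C_{j-1}$ so that $t_l'\rel\alpha w$.
Then lift $\bar u,\bar v$ by \eqref{eq:move}, except that the given entry is lifted to $w$.

Now let $J$ be a half of $\{1,\dots,N\}$, chosen not to contain $l$ in the second case.
Each $\eta\in\Gamma$ has at most $|B|$ classes.
So by Lemma~\ref{lem:cover}, some $m\in J$ has $t_m'\rel\eta x$, whence $u_m'\rel{\eta^+}x$ by \eqref{eq:layer}.
Thus Lemma~\ref{lem:correct} applies, with $a=s_{j-1}(\bar y')$ and $b=x$.
It adjusts $\bar u',\bar v'$ to satisfy the third condition, while preserving the first two conditions, the images under $\rho$, and the entry $w$.
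\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\implies$(ii)]
Let $k$ be the arity of $s_r$, and recall that $\alpha_r$ is equality.
Start with $\bar y^0:=(x,\dots,x)\in\Sigma_r(F_0)$.
Given $\bar y^n\in\Sigma_r(F_n)$, let $1\le i\le k$ be congruent to $n$ modulo $k$, and let $\rho$ be the retraction with $z_{n+1}\mapsto y_i^n$.
Lift $\bar y^n$ to $\bar y^{n+1}\in\Sigma_r(F_{n+1})$ with $y_i^{n+1}=z_{n+1}$.
This defines a Pettis sequence for $s_r$.
\end{proof}

\subsection{Varieties without a Mal'cev term}

Let $D:=F(x,y)$, and let $R\subseteq D^2$ be the subalgebra generated by $(x,x),(x,y),(y,y)$.
A term witnessing $y\rel Rx$ is precisely a Mal'cev term.
The following completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:counter}
Let $\V$ be locally finite, without a Mal'cev term.
Then some compact metrizable $\V$-algebra has a strictly finer Polish $\V$-algebra topology, and conditions (iii)--(vi) of Theorem~\ref{thm:main} all fail.
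\end{proposition}
\begin{proof}
Consider the compact algebra
\[
X:=\{(u,v)\in D^{\mathbb N}\times D^{\mathbb N}\mid u_m\rel Rv_n\text{ whenever }m\ne n\}.
\]
Call $n$ \emph{exceptional} for $(u,v)$ if $(u_n,v_n)\notin R$.
If $n$ is exceptional, then $u_n\ne u_m$ for all $m\ne n$.
As $D$ is finite, each point has only finitely many exceptional indices.
So $X$ is the increasing union of the closed subalgebras
\[
X_N:=\{(u,v)\in X\mid\text{no $n\ge N$ is exceptional}\},
\]
and $X_N$ is clopen in $X_{N+1}$.

Let $X'$ be the topological sum of $X_0$ and the sets $X_{N+1}\setminus X_N$, a Polish space.
Each $X_N$ is an open subalgebra of $X'$ carrying its original topology, so the operations of $X'$ are continuous.
The identity $X'\to X$ is a continuous homomorphism.
Its inverse is Borel, and also $\infty$-Borel, being continuous on each piece of a countable Borel partition.
In particular, $X'\to X$ is a pullback-stable epimorphism.

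Let $e\in X_0$ have $(u_n,v_n)=(x,y)$ for all $n$, and let $e^m$ be the result of changing the $m$th pair to $(y,x)$.
Then $e^m\in X\setminus X_0$, and $e^m\to e$ in $X$.
So $X_0$ is open in $X'$ but not in $X$.
Thus $X'\to X$ is not open, and its inverse is not continuous.
\end{proof}

\subsection{Heyting algebras}

Heyting algebras have a Mal'cev term, so Theorem~\ref{thm:main} applies to every finite one.
Already the three-element chain has congruence classes of unequal sizes, and so has no group or quasigroup operation among its terms.
For Heyting algebras, finite generation is exactly the right hypothesis:

\begin{corollary}
A variety of Heyting algebras obeys Pettis's theorem iff it is finitely generated.
\end{corollary}
\begin{proof}
Suppose that $\V$ has a Pettis sequence for a $k$-ary term $s$.
In any algebra in $\V$, call the tuples $\bar y^n(a,\bar c)$ \emph{solutions over $a$}.
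By (P2) and (P3), a solution over $a$ lifts along any surjective homomorphism to a solution over any preimage of $a$; and the lift of any one entry may be prescribed.

Let $A\in\V$ be subdirectly irreducible.
Then $A$ has a greatest element $m$ below $1$, and identifying $m$ with $1$, and nothing else, gives a quotient $Q$.
Suppose that $Q$ contains a chain $q_0<\dots<q_k=1$, and let $Q_i$ be its quotient by the filter above $q_i$.
Each surjection $Q_i\to Q_{i-1}$ sends some element other than $1$ to $1$.
Start with a solution over $1$ in $Q_0$, and lift it successively to $Q_1,\dots,Q_k=Q$, making the $i$th entry different from $1$ at the $i$th step.
We obtain a solution over $1$ in $Q$ with no entry equal to $1$.
Its entries have unique preimages in $A$.
Yet it lifts both to a solution over $m$ and to a solution over $1$, so $m=1$ by (P1), a contradiction.

So the distributive lattice $Q$ has length less than $k$, and $|A|\le2^{k-1}+1$.
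Hence $\V$ has only finitely many subdirectly irreducible algebras, all finite, and is generated by their product.
\end{proof}

\begin{remark}
Automatic continuity and the open mapping theorem can also fail in a locally finite variety with a Mal'cev term.
The chain $\omega+1$ generates a locally finite variety of Heyting algebras, and its operations are continuous in both the order topology and the discrete topology.
\end{remark}

\section{Closed subalgebras}
\label{sec:closed}

The closed subalgebra theorem concerns only those comeager subalgebras which are $G_\delta$.
We finish by showing that it too imposes familiar algebraic conditions, although weaker ones.

A variety is congruence $n$-permutable for some $n$ iff $(y,x)$ lies in the transitive closure of the relation $R\subseteq D^2$ defined before Proposition~\ref{prop:counter} \cite{HM}.
A \defn{cube term} is a term $c$ such that for each of its places, there is an identity $c(\dots)=x$ whose arguments are all $x$ or $y$, with $y$ in that place.
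Among finite algebras, these terms characterize those with ``few subpowers'' \cite{BIMMVW}.

\begin{proposition}
\label{prop:necessary}
Let $\V$ be locally finite, and suppose that Polish subalgebras of Polish $\V$-algebras are closed.
Then $\V$ is congruence $n$-permutable for some $n$, and has a cube term.
\end{proposition}
\begin{proof}
Let $\preceq$ be the transitive closure of $R$, a compatible preorder on $D$.
In $D^{\mathbb Q}$, consider the monotone $u$ such that for each $q\in\mathbb Q$, there are $q'<q<q''$ with $u(q'')\preceq u(q')$.
They form a $G_\delta$ subalgebra, which is therefore closed.
It contains each function which jumps from $x$ to $y$ at an irrational cut, and so also the one which jumps just before $0$.
Thus $y\preceq x$.

Now let $H\subseteq D^{\mathbb N}$ be generated by the sequences in $\{x,y\}^{\mathbb N}$ with infinitely many $y$'s.
For an $m$-ary term $t$, and a set $K\subseteq\{x,y\}^m$ in which every coordinate takes the value $y$ somewhere, let
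\[
H_{t,K}:=\{u\in t(\{x,y\}^m)^{\mathbb N}\mid\text{each element of $t(K)$ occurs infinitely often in $u$}\}.
\]
If $u=t(u^1,\dots,u^m)$ for generators $u^i$, then $u\in H_{t,K}$, where $K$ is the set of tuples $(u^1_n,\dots,u^m_n)$ occurring infinitely often.
Conversely, any $u\in H_{t,K}$ lifts along $t$ to a sequence in $\{x,y\}^m$ in which each element of $K$ occurs infinitely often, so $u\in H$.
Thus $H$ is the union of the $G_\delta$ sets $H_{t,K}$.
There are only finitely many of these, since $D$ is finite.
So $H$ is $G_\delta$, hence closed, hence contains the constant sequence $x$.
A term which produces this sequence from the generators is a cube term.
\end{proof}

\begin{example}
Let $\V$ be generated by $\{0,1\}$ with implication $\to$ and the ternary majority operation.
It has no Mal'cev term, since both operations preserve $\{(0,1),(1,1),(1,0)\}$, whereas a Mal'cev operation maps these three pairs to $(0,0)$.
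Nonetheless, its Polish subalgebras are closed.

To see this, let $H$ be a dense $G_\delta$ subalgebra of a Polish $\V$-algebra $X$.
Join is a term: $a\vee y=(a\to y)\to y$.
For each $a\in X$, the map $y\mapsto a\vee y$ retracts $X$ onto ${\uparrow}a:=\{y\mid a\vee y=y\}$.
This is a Polish Boolean algebra with least element $a$, whose operations are terms with the parameter $a$, and on which the majority operation is the Boolean one.
If $a\in H$, then $H\cap{\uparrow}a$ is a dense Polish subgroup under symmetric difference, so ${\uparrow}a\subseteq H$.

It follows that for arbitrary $a\in X$, the retraction onto ${\uparrow}a$ maps $H$ into $H$.
So $H$ is comeager in ${\uparrow}a$.
Let $T$ be the Polish space of pairwise disjoint triples in ${\uparrow}a$.
Its first projection is open, since $(w,g_2\setminus w,g_3\setminus w)\in T$ depends continuously on $w$ and equals $(g_1,g_2,g_3)\in T$ at $w=g_1$; similarly for the other projections.
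By the Baire category theorem, some triple in $T$ lies in $H^3$.
Its majority is $a$, so $a\in H$.
\end{example}

Thus for finitely generated varieties, the closed subalgebra theorem for Polish algebras is strictly weaker than Mal'cev's condition, and at least as strong as the conditions in Proposition~\ref{prop:necessary}.
We have not been able to settle the following.

\begin{question}
Does the converse of Proposition~\ref{prop:necessary} hold for finitely generated varieties?
\end{question}

\end{document}
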